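\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ee}{\mathscr E}
\newcommand{\Aa}{\mathscr A}
\newcommand{\Ii}{\mathscr I}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal P}
\newcommand{\cut}{\setminus}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\id}{\mathrm{id}}
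\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
\newcommand{\forces}{\Vdash}
\newcommand{\im}{\text{``}}
\newcommand{\conc}{{}^\frown}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFR}{\mathrm{ZFR}}
\newcommand{\Con}{\mathrm{Con}}

\begin{document}

\title{Reinhardt embeddings and the L\'evy--Solovay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume a Reinhardt cardinal is consistent with $\ZF$. We show that the L\'evy--Solovay phenomenon fails for elementary embeddings $j:V\to V$. Adding one Cohen real can add such an embedding whose restriction to the ground model is not amenable to it. A forcing of rank ${<\om+\om}$ can create a Reinhardt embedding of a structure $(V,A)$ which had none. Both results use a forcing extension with a set $S$ such that $j(S)\cut j\im S$ has exactly one element.

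The failure occurs at the least possible rank. We prove in $\ZF$ that after small forcing, $j\rest V_{\lambda+1}$ is always in the ground model, where $\lambda$ is the supremum of the critical sequence, and so is the action of $j$ on the ground model subsets of any ordinal. Starting with some dependent choice, we also show that set forcing can create a Reinhardt cardinal outright.\footnote{Keywords: Reinhardt cardinal, small forcing, L\'evy--Solovay theorem, left distributive algebra, Axiom of Choice}
\end{abstract}

\section{Introduction}

An ordinal is a \emph{Reinhardt cardinal} if it is the least ordinal moved by some elementary $j:V\to V$. Kunen \cite{kunen} refuted such embeddings using $\AC$, so our background theory is $\ZF$. We write $\ZFR$ for $\ZF$ with such an embedding (see \S\ref{subsec:defs}). This paper concerns whether forcing can produce these embeddings.

Under $\ZFC$ the effect of small forcing is well understood. L\'evy and Solovay \cite{levy_solovay} showed that it creates no measurable cardinals. The same holds for the other standard large cardinals, because a sufficiently closed embedding of $V[G]$ restricts to an embedding of $V$ which is amenable to $V$; see Hamkins and Woodin \cite{hamkins_woodin} and Hamkins \cite{gap}. Laver \cite{laver_small} treated rank-into-rank embeddings, and L\"ucke and Poveda \cite{lucke_poveda} recently treated exacting and ultraexacting cardinals.

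Schlutzenberg \cite[Question 4.1]{iterates} raised the problem for Reinhardt cardinals. Let $G$ be $(V,\PP)$-generic, with $(V[G],j)\sats\ZFR$. He asked:
\begin{enumerate}
\item[(Q1)] Must there be some $k$ with $(V,k)\sats\ZFR$?
\item[(Q2)] Must $j\rest V$ be such a $k$?
\end{enumerate}
He also asked both questions for small forcing, that is, for $\PP\in V_{\crit(j)}$. For small forcing he obtained positive answers when, in $V[G]$, the set $\PP$ has wellordered cardinality $\gamma$ and $\gamma^+$-$\DC$ holds \cite[Theorem 4.6]{iterates}. He showed further that small forcing creates neither super Reinhardt nor total Reinhardt cardinals \cite[Theorem 4.8]{iterates}. These arguments collect a small set of witnesses, using either a choice principle or the L\"owenheim--Skolem property of Usuba \cite{usuba}. We show that without such hypotheses the conclusion fails.

Our main result is Theorem \ref{tm:main}, which assumes only $\ZFR$. Its first part answers (Q2) negatively for Cohen forcing. In the example $j$ maps $V$ elementarily into $V$, but $j\rest V_{\lambda+2}\notin V$, where $\lambda=\kappa_\om(j)$. Its second part, with Corollary \ref{cor:create}, answers (Q1) negatively for small forcing in the language with one extra predicate. There is a set $A\in V$ such that no Reinhardt embedding of $V$ fixes $A$, although a Reinhardt embedding of a small extension does.

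The key is Theorem \ref{tm:one_point}: one can force, preserving $j$, that there is a set $S$ with $j(S)=S$ such that $j\im S$ omits exactly one point of $S$. The conditions are rank-into-rank embeddings, ordered by the left distributive algebras they generate, and $j\rest V_\lambda$ is a master condition. The set $S$ comes from Laver's freeness theorem \cite{laver_free} and Dehornoy's operation on injections of $\om$ \cite{dehornoy_shift}. If we then add a generic function $a:S\to 2$, the value of $j(a)$ at the omitted point can be prescribed at will. Infinitely many such values can code a small generic filter.

Theorem \ref{tm:positive} shows that the rank $\lambda+2$ is optimal. With no choice assumption, small forcing always leaves $j\rest V_{\lambda+1}$ in $V$, and also $j\rest\pow(\delta)^V$ for every ordinal $\delta$. The proof replaces small sets of witnesses by sets which are indexed at a lower level. Finally, Theorem \ref{tm:large} answers (Q1) negatively for arbitrary set forcing, with no extra predicate, relative to $\ZFR+\lambda$-$\DC$.

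One case remains open. We do not settle (Q1) for small forcing without the predicate $A$; see Question \ref{ques:remove}.

\subsection{Basic definitions}\label{subsec:defs}

We use the notation of \cite{iterates}. Thus $(V,j)\sats\ZFR$ means that $\ZF$ holds, with $j$ allowed in Separation and Collection, and that $j:V\to V$ is nontrivial and $\Sigma_1$-elementary, hence elementary. For a set $A$, we have $(V,j,A)\sats\ZFR(A)$ iff in addition $j(A)=A$. We write $\kappa_n(j)$ for the terms of the critical sequence, starting with $\kappa_0(j)=\crit(j)$, and $\kappa_\om(j)$ for its supremum. The embedding $j$ fixes $V_{\crit(j)}$ pointwise and moves every ordinal in $[\crit(j),\kappa_\om(j))$.

A limit ordinal $\delta$ is \emph{inaccessible} if no $V_\gamma$ with $\gamma<\delta$ maps cofinally into $\delta$. This property passes down to inner models, and each $\kappa_n(j)$ has it. If there is an inaccessible above $\kappa_\om(j)$, then the least one, $\Omega$, is fixed by $j$, and $(V_\Omega,j\rest V_\Omega)\sats\ZFR$.

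As usual, talk of generic filters can be read as talk about countable models. We use the standard lifting criterion, whose proof does not need $\AC$.

\begin{fact}\label{fact:lift}
Let $(W,j)\sats\ZFR$ and $j(\QQ)=\QQ$. Let $G,G'$ be $(W,\QQ)$-generic with $j\im G\sub G'$. Then $j$ extends to an elementary $(W[G],W)\to(W[G'],W)$ sending $G$ to $G'$. If $G=G'$, then $W[G]$ with the extended embedding satisfies $\ZFR$.
\end{fact}

For $Y$ in a set-generic extension $W[H]$, let $W(Y)$ be the least transitive model of $\ZF$ which includes $W\cup\{Y\}$. It is the union of the models $L(V_\alpha^W\cup\{Y\})$. So a fixed formula defines over $(W(Y),W)$, from $Y$, a surjection
\[ W\times\mathrm{trancl}(\{Y\})^{<\om}\to W(Y).\]
If $(W,j)\sats\ZFR$, then by reflection $W(Y)$ and its set-generic extensions satisfy $\ZF$ with predicates for $W$ and $j$. By Grigorieff \cite[Theorem B]{grigorieff}, $W[H]$ is a set-generic extension of $W(Y)$.

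\section{A set with one new point}\label{sec:one_point}

Work in $(W,j)\sats\ZFR$, and let $\lambda=\kappa_\om(j)$ and $e=j\rest V_\lambda$.

\subsection{Left distributive algebras}

Let $\Ee$ be the set of nontrivial elementary $k:V_\lambda\to V_\lambda$ with $\kappa_\om(k)=\lambda$. For $k,\ell\in\Ee$ let
\[ k*\ell=\bigcup_{\alpha<\lambda}k(\ell\rest V_\alpha).\]
Then $k*\ell\in\Ee$, and the left distributive law $k*(\ell*m)=(k*\ell)*(k*m)$ holds. Since $j\im\lambda$ is cofinal in $\lambda$, we have $j(\ell)=e*\ell$ for $\ell\in\Ee$. Let $\Aa_k$ be the closure of $\{k\}$ under $*$.

\begin{fact}[Laver \cite{laver_free}]\label{fact:free}
For each $k\in\Ee$, $\Aa_k$ is the free left distributive algebra on the generator $k$.
\end{fact}

\begin{proof}
The result is usually stated under $\ZFC$, so we check that choice is not needed. Laver's criterion is a theorem about countable algebras. It says that a left distributive algebra with one generator is free provided that it has no cycle $k_0,\ldots,k_n=k_0$, with $n\geq 1$ and each $k_{i+1}$ of the form $k_i*\ell_i$. Cycles are excluded by the following argument, due to Steel. See \cite{dehornoy_handbook} for both.

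For $k\in\Ee$ and $\gamma<\lambda$, let $O_\gamma(k)$ be the set of ordinals of the form $k(u)(x)$ with $u,x\in V_\gamma$. Suppose $\gamma\in(\crit(k),\lambda)$ is inaccessible, and let $\ell\in\Ee$. Since $\kappa_\om(k)>\gamma$, there is $\beta<\gamma$ with $k(\beta)\geq\gamma$. By inaccessibility, $O_\beta(\ell)$ has ordertype $\eta<\gamma$. Let $v\in V_\gamma$ be the partial function on $V_\beta\times V_\beta$ sending $(u,x)$ to the position of $\ell(u)(x)$ in $O_\beta(\ell)$. Then
\[ (k*\ell)(u)(x)\mapsto k(v)(u,x)\]
is an order preserving map from $O_\gamma(k*\ell)$ into $O_\gamma(k)\cap k(\eta)$. Also $k(\eta)\in O_\gamma(k)$. So $O_\gamma(k*\ell)$ has smaller ordertype than $O_\gamma(k)$. Given a cycle, we get a contradiction by taking $\gamma$ above all of its critical points.
\end{proof}

Let $\Ii$ be the set of injections $f:\om\to\om$ whose range omits exactly one point, denoted $o(f)$. Following Dehornoy \cite{dehornoy_shift}, for $f,g\in\Ii$ let $f*g$ be $f\circ g\circ f^{-1}$ on $\rg(f)$ and fix $o(f)$. Then $f*g\in\Ii$ and
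\[ o(f*g)=f(o(g)).\]
This operation is left distributive. Indeed, $f*(g*h)$ and $(f*g)*(f*h)$ both send $f(g(n))$ to $f(g(h(n)))$, and both fix the two remaining points $o(f)$ and $f(o(g))$.

\begin{dfn}
For $k\in\Ee$, let $\pi_k:\Aa_k\to\Ii$ be the homomorphism sending $k$ to the shift $n\mapsto n+1$. It exists by Fact \ref{fact:free}. For $\ell\in\Aa_k$ let $o_k(\ell)=o(\pi_k(\ell))$.
\end{dfn}

Thus $o_k(k)=0$ and
\begin{equation}\label{eq:o}
o_k(\ell*m)=\pi_k(\ell)(o_k(m)).
\end{equation}
In particular $o_k(k*m)=o_k(m)+1$, so $o_k$ maps $\Aa_k$ onto $\om$.

\begin{lem}\label{lem:coherent}
Let $k\in\Aa_{k'}$ and $\ell,m\in\Aa_k$. Then $o_k(\ell)=o_k(m)$ iff $o_{k'}(\ell)=o_{k'}(m)$.
\end{lem}

\begin{proof}
Let $f=\pi_{k'}(k)$ and $\iota(n)=f^n(o(f))$. Then $\iota$ is injective. It suffices to show that for all $\ell\in\Aa_k$,
\[ o_{k'}(\ell)=\iota(o_k(\ell))\quad\text{and}\quad\pi_{k'}(\ell)\circ\iota=\iota\circ\pi_k(\ell).\]
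This is clear for $\ell=k$. Suppose it holds for $\ell_1$ and $\ell_2$, and let $\ell=\ell_1*\ell_2$. The first equation for $\ell$ follows from (\ref{eq:o}). For the second, let $g_i=\pi_k(\ell_i)$ and $f_i=\pi_{k'}(\ell_i)$. If $n=o(g_1)$, then $\iota(n)=o(f_1)$, and both sides send $n$ to $\iota(n)$. If $n=g_1(n')$, then $\iota(n)=f_1(\iota(n'))$, so
\[ (f_1*f_2)(\iota(n))=f_1(f_2(\iota(n')))=\iota(g_1(g_2(n')))=\iota((g_1*g_2)(n)).\qedhere\]
\end{proof}

\subsection{The forcing}

\begin{tm}\label{tm:one_point}
Let $(W,j)\sats\ZFR$ and $\lambda=\kappa_\om(j)$. Then $j$ extends to a set-generic extension $W_1$ of $W$, with $(W_1,j)\sats\ZFR$, in which there is a set $S$ of pairwise disjoint nonempty subsets of $V_{\lambda+1}$ such that $j(S)=S$ and $S\cut j\im S$ has exactly one element.
\end{tm}

\begin{proof}
Let $\DD$ be the set $\Ee$, preordered by
\[ k'\leq k\iff k\in\Aa_{k'}.\]
Since $\DD$ is definable from $\lambda$, we have $j(\DD)=\DD$. Let $G$ be $(W,\DD)$-generic with $e\in G$, and let $W_1=W[G]$.

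As $G$ is a filter, each finite subset of $G$ is included in $\Aa_k$ for some $k\in G$, and $\Aa_k\sub G$ for all $k\in G$. So $G$ is closed under $*$. In particular, if $k\in G$ then $j(k)=e*k\in G$. By Fact \ref{fact:lift}, $j$ extends to $W_1$, with $j(G)=G$ and $(W_1,j)\sats\ZFR$.

For $\ell,m\in G$, let $\ell\sim m$ iff $o_k(\ell)=o_k(m)$, where $k\in G$ is such that $\ell,m\in\Aa_k$. By Lemma \ref{lem:coherent} and the directedness of $G$, this is independent of $k$ and is an equivalence relation. Let $S$ be the set of its classes $[m]$. It is defined from $G$ and the function $k\mapsto o_k$, both of which are fixed by $j$. So
\[ j(S)=S\quad\text{and}\quad j([m])=[e*m].\]

Let $k\in G$ with $e\in\Aa_k$. By (\ref{eq:o}) and since $o_k$ is onto $\om$,
\[ \{o_k(e*m)\mid m\in\Aa_k\}=\rg(\pi_k(e))=\om\cut\{o_k(e)\}.\]
Every element of $G$ lies in such an $\Aa_k$. So $[e]$ is not of the form $[e*m]$, and every other class is. Hence $S\cut j\im S=\{[e]\}$.
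\end{proof}

\begin{rem}
We have not analyzed which sets $\DD$ adds, and we will not need to. The extension of $j$ already guarantees that each $\kappa_n(j)$ is inaccessible in $W_1$.
\end{rem}

\section{New embeddings from small forcing}\label{sec:new}

\begin{tm}\label{tm:main}
Let $(W,j)\sats\ZFR$ and $\lambda=\kappa_\om(j)$. In some set-generic extension of $W$ there are inner models $N,M$ of $\ZF$, with $W\sub N\sub M$, such that:
\begin{enumerate}
\item\label{item:cohen} There are a Cohen real $c$ over $M$ and an extension $j^c$ of $j$ such that $(M[c],j^c)\sats\ZFR$ and $j^c\rest M:M\to M$ is elementary, but
\[ j^c\rest V^M_{\lambda+2}\notin M.\]
\item\label{item:create} There are $\PP\in V^N_{\om+\om}$, an $(N,\PP)$-generic $g$, a set $A\in V^N_{\lambda+\om}$ and an extension $j^0$ of $j$ such that $M=N[g]$ and $(M,j^0,A)\sats\ZFR(A)$, but in $N$ there is no elementary $k:V_{\lambda+\om}\to V_{\lambda+\om}$ with $\kappa_\om(k)=\lambda$ and $k(A)=A$.
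\end{enumerate}
\end{tm}

The proof occupies the next three subsections. Fix $W_1$, $j$ and $S$ as in Theorem \ref{tm:one_point}. Let $f=j\rest S\in W_1$, let $z_0$ be the point of $S$ omitted by $f$, and let $z_i=f^i(z_0)$. The $z_i$ are distinct, and $j(z_i)=z_{i+1}$.

For functions defined on cofinite subsets of $S$, write $u=^*v$ if they agree on a cofinite set. Then $f^d$ makes sense for all $d\in\mathbb Z$, and $f^d\circ f^{d'}=^*f^{d+d'}$. For $s\in S$ we have $j(f)(f(s))=j(f(s))=f(f(s))$. So $j(f)$ and $f$ agree on $\rg(f)$, and
\begin{equation}\label{eq:jf}
j(f)=^*f.
\end{equation}

\subsection{The models}

Let $\CC$ be the forcing of finite partial functions $\om\times S\to 2$. Let $\vec a=\langle a_n\rangle_{n<\om}$ be $(W_1,\CC)$-generic, where $a_n:S\to 2$. For a $2$-valued function $b$ write $\bar b=1-b$. Let
\[ X_n=\{b:S\to 2\mid b=^*a_n\},\qquad \bar X_n=\{\bar b\mid b\in X_n\},\qquad B_n=\{X_n,\bar X_n\},\]
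and define
\[ M=W_1(\vec X),\qquad N=W_1(\vec B).\]
So $N\sub M$, and each $a_n$ is in $N$.

Every $x\in N$ is definable over $(W_1[\vec a],W_1)$ from $\vec B$, an element of $W_1$, and $a_0,\ldots,a_{m-1}$, for some $m$. We then say that $m$ \emph{supports} $x$. Similarly, a fixed formula defines over $(M,W_1)$, from $\vec X$, a surjection
\[ \Phi_{\vec X}:W_1\times\bigcup_{m<\om}\prod_{n<m}X_n\to M.\]

We next copy the pairs $B_n$ to a low rank. For $X\in B_n$ let
\[ X^\downarrow=\{\langle b(z_i)\rangle_{i<\om}\mid b\in X\}.\]
This is a class of reals modulo finite difference, and $X_n^\downarrow\neq\bar X_n^\downarrow$. Let $C_n=\{X_n^\downarrow,\bar X_n^\downarrow\}$. The sequence of the bijections $B_n\to C_n$, $X\mapsto X^\downarrow$, is in $N$. Let $\PP\in V_{\om+\om}^N$ be the forcing of finite partial choice functions for $\langle C_n\rangle_{n<\om}$. Let $g(n)=X_n^\downarrow$, and identify $g$ with the filter of its finite subfunctions.

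\begin{lem}\label{lem:symmetry}
\begin{enumerate}
\item\label{item:subsets} If $x\in N$ is supported by $m$ and $x\sub W_1$, then $x\in W_1[a_0,\ldots,a_{m-1}]$.
\item\label{item:socks} $N$ has no choice function for $\vec B$.
\item\label{item:generic} $g$ is $(N,\PP)$-generic, and $N[g]=M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\sub\om\times S$ be in $W_1$, with each row finite or cofinite, and with rows $0,\ldots,m-1$ empty. Flipping all values on $Z$ is an automorphism of $\CC$. It does not change $\vec B$ or $a_0,\ldots,a_{m-1}$. So it does not change a set defined from them and an element of $W_1$.

Part \ref{item:subsets}: Two conditions which agree on the first $m$ rows can be made compatible by such a flip, with $Z$ finite. So for $y\in W_1$, the statement ``$y\in x$'' is decided by the part of the generic on the first $m$ rows.

Part \ref{item:socks}: Suppose $h$ is a choice function supported by $m$. Let $p$ be a condition in the generic which decides whether $h(m)=X_m$. Flipping on $(\{m\}\times S)\cut\dom(p)$ fixes $p$ and $h$ and interchanges $X_m$ with $\bar X_m$, a contradiction.

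Part \ref{item:generic}: For $u\sub\om$ and a partial choice function $q$, let $q^u$ be the result of changing $q$ at the points of $u$. Let $D\in N$ be dense in $\PP$ and supported by $m$. Take $q\in D$ extending $g\rest m$, and let $d=\dom(q)$. Then $q=(g\rest d)^u$ for some $u\sub d\cut m$. Suppose $g\rest d\notin D$, and take $p$ in the generic forcing
\[ (g\rest d)^u\in D\ \text{ and }\ g\rest d\notin D.\]
Flipping on $(u\times S)\cut\dom(p)$ fixes $p$ and $D$ and interchanges $g$ with $g^u$, a contradiction. So $g$ is generic. Finally, $g\in M$ and $\vec X\in N[g]$, so $N[g]=M$ by the minimality of $M$.
\end{proof}

\subsection{The embeddings}

For $b:S\to 2$ and $i<2$, define $i\conc b:S\to 2$ by
\[ (i\conc b)(z_0)=i,\qquad (i\conc b)(f(s))=b(s).\]
Let $X'_n=\{i\conc b\mid i<2,\ b\in X_n\}$. The sequences $\vec X$ and $\vec X'$ are definable from one another using $f$, so $W_1(\vec X')=M$.

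Let $c\in 2^\om$ be Cohen generic over $W_1[\vec a]$, and let $a^c_n=c(n)\conc a_n$. Since $S=\rg(f)\cup\{z_0\}$, the sequence $\vec a^{\,c}$ is obtained from $(\vec a,c)$ by a bijection of coordinates lying in $W_1$. So it is $(W_1,\CC)$-generic. We have $j(\CC)=\CC$, and if $p\in\CC$ agrees with $\vec a$, then $j(p)=j\im p$ agrees with $\vec a^{\,c}$. By Fact \ref{fact:lift}, $j$ extends to an elementary
\[ (W_1[\vec a],W_1)\to(W_1[\vec a^{\,c}],W_1)\]
which sends $\vec a$ to $\vec a^{\,c}$. This map sends $\vec X$ to $\vec X'$, so it restricts to an elementary embedding $M\to M$. It sends each $b\in X_n$ to $c(n)\conc b$, because $b$ is a finite modification of $a_n$. So its restriction to $M$ is the case $x=c$ of the following definition.

\begin{dfn}
For $x\in 2^\om$, define $j^x$ on $M$ by
\begin{equation}\label{eq:jx}
j^x\bigl(\Phi_{\vec X}(w,\langle b_n\rangle_{n<m})\bigr)=\Phi_{\vec X'}\bigl(j(w),\langle x(n)\conc b_n\rangle_{n<m}\bigr).
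\end{equation}
\end{dfn}

\begin{lem}
For each $x\in 2^\om$, $j^x:M\to M$ is well defined and elementary, and it extends $j$.
\end{lem}

\begin{proof}
Any finite set of instances of (\ref{eq:jx}) mentions only an initial segment $x\rest m$. There is a finite modification $c'$ of $c$ with $c'\rest m=x\rest m$, and $c'$ is also Cohen generic over $W_1[\vec a]$. So these instances agree with $j^{c'}$. We have just seen that $j^{c'}$ is well defined, is elementary and extends $j$.
\end{proof}

Write $j^0$ for the map given by the constant sequence $0$. By (\ref{eq:jx}), it is definable from parameters over $(M,W_1,j)$. So $(M,j^0)\sats\ZFR$.

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:cohen}]
The real $c$ is Cohen generic over $M$, and $j^c$ fixes every Cohen condition. So $j^c$ extends to an elementary $M[c]\to M[c]$ fixing $c$, which we also call $j^c$. By (\ref{eq:jx}), it is definable from parameters over $(M[c],W_1,j)$. So $(M[c],j^c)\sats\ZFR$.

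For $b:S\to 2$ let $b^*=\bigcup\{s\in S\mid b(s)=1\}$, a subset of $V_{\lambda+1}$. Since $j(S)=S$, for $b\in X_n$ we have $j^c(b^*)=(c(n)\conc b)^*$. Therefore
\[ c(n)=1\iff z_0\sub j^c(b^*)\text{ for all }b\in X_n.\]
As $\vec X\in M$ and $c\notin M$, it follows that $j^c\rest V^M_{\lambda+2}\notin M$.
\end{proof}

\subsection{No embedding of the ground fixes \texorpdfstring{$A$}{A}}

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:create}]
By Lemma \ref{lem:symmetry}, $M=N[g]$. Write $\kappa_i=\kappa_i(j)$, and let
\[ E=\{(z_i,\kappa_i)\mid i<\om\}.\]
Let $[E]$ be the set of subsets of $S\times\lambda$ which differ finitely from $E$. Let $\widetilde B_n$ be the set of $b:S\to 2$ such that $b=^*a\circ f^d$ for some $d\in\mathbb Z$ and $a\in\{a_n,\bar a_n\}$. Set
\[ A=\bigl(S,[E],\langle\widetilde B_n\rangle_{n<\om}\bigr).\]
This set is computed from $\vec B$ and elements of $W_1$, so $A\in V^N_{\lambda+\om}$.

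We have $j(E)=E\cut\{(z_0,\kappa_0)\}$, so $j$ fixes $[E]$. Also $j^0(a_n)=^*a_n\circ f^{-1}$, so by (\ref{eq:jf}), $j^0$ fixes each $\widetilde B_n$. Hence $j^0(A)=A$, and $(M,j^0,A)\sats\ZFR(A)$.

Now suppose that in $N$, $k:V_{\lambda+\om}\to V_{\lambda+\om}$ is elementary, with $\kappa_\om(k)=\lambda$ and $k(A)=A$. Let $h=k\rest S$, an injection $S\to S$.

\begin{clm}\label{clm:power}
There is $t\in\mathbb Z$ such that $h=^*f^t$.
\end{clm}

\begin{proof}
Let $m$ support $h$. By Lemma \ref{lem:symmetry}, $h\in W_1[a_0,\ldots,a_{m-1}]$, and $a=a_m$ is generic over this model. Since $k(a)\in\widetilde B_m$, there are $d\in\mathbb Z$ and $a'\in\{a,\bar a\}$ with $k(a)=^*a'\circ f^d$. By elementarity $k(a)\circ h=a$. So
\[ a=^*a'\circ u,\quad\text{where }u=f^d\circ h.\]
Here $u\in W_1[a_0,\ldots,a_{m-1}]$ is an injection defined on a cofinite subset of $S$.

Suppose $u$ moves infinitely many points. Given a condition for $a$ and a finite $F\sub S$, there is then $s\notin F$ such that $s$ and $u(s)$ are distinct and outside the domain of the condition. By genericity, $a(u(s))=a(s)$ for infinitely many $s$, and $a(u(s))\neq a(s)$ for infinitely many $s$. This contradicts $a=^*a'\circ u$. So $u=^*\id$, and $t=-d$ works.
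\end{proof}

\begin{clm}\label{clm:not_onto}
$h$ is not onto $S$.
\end{clm}

\begin{proof}
For a bijection $u$ between cofinite subsets of $S$, the integer
\[ |S\cut\rg(u)|-|S\cut\dom(u)|\]
depends only on the $=^*$-class of $u$. For $f^t$ it equals $t$. So by Claim \ref{clm:power}, $|S\cut\rg(h)|=t$.

Suppose $t=0$. Then $k(z_i)=z_i$ for all large $i$. As $E$ is countable, $k(E)=k\im E$, and this set is in $[E]$. So $k(\kappa_i)=\kappa_i$ for all large $i$. But $k$ moves every ordinal in $[\crit(k),\lambda)$.
\end{proof}

Fix $z\in S\cut k\im S$. If $b,b':S\to 2$ differ on a finite set $F$, then $k(b)$ and $k(b')$ differ only on $k(F)=k\im F$, so they agree at $z$. Also $k(\bar b)(z)=1-k(b)(z)$. So for each $n$ there is exactly one $X\in B_n$ such that $k(b)(z)=0$ for all $b\in X$. This defines a choice function for $\vec B$ in $N$, contradicting Lemma \ref{lem:symmetry}.
\end{proof}

\begin{cor}\label{cor:create}
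Suppose $\ZFR$ is consistent. Then there are a model $V\sats\ZF$, a set $A\in V$, a forcing $\PP\in V_{\om+\om}$ and a $(V,\PP)$-generic $g$ such that $(V[g],j,A)\sats\ZFR(A)$ for some $j$, but there is no $k$ with $(V,k,A)\sats\ZFR(A)$.
\end{cor}

\begin{proof}
By G\"odel's theorem, we may start with $(W,j)\sats\ZFR+\neg\Con(\ZFR)$. Let $V$ be the model $N$ of Theorem \ref{tm:main}, and suppose $(N,k,A)\sats\ZFR(A)$. By the theorem, $\kappa_\om(k)\neq\lambda$.

If $\kappa_\om(k)<\lambda$, then some $\kappa_n(j)$ is above $\kappa_\om(k)$. It is inaccessible in $M$, hence in $N$. So $N$ contains a set model of $\ZFR$. If $\kappa_\om(k)>\lambda$, then some $\kappa_n(k)$ is above $\lambda$. It is inaccessible in $N$, hence in $W$. So $W$ contains a set model of $\ZFR$. Both cases are impossible, since $N$ and $W$ have the same natural numbers.
\end{proof}

\section{What small forcing cannot change}\label{sec:positive}

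We now show that the failure in Theorem \ref{tm:main} cannot occur at a lower rank, or on sets of ordinals. In this section $V_\alpha$ and $\pow(\alpha)$ are always computed in the ground model $V$. We do not assume that $j$ maps $V$ into $V$, or that $V$ is a class of $(V[G],j)$.

\begin{tm}\label{tm:positive}
Let $V\sats\ZF$, let $G$ be $(V,\PP)$-generic, and let $(V[G],j)\sats\ZFR$. Let $\kappa=\crit(j)$ and $\lambda=\kappa_\om(j)$, and suppose $\PP\in V_\kappa$. Then:
\begin{enumerate}
\item\label{item:I1} $j(V_{\lambda+1})=V_{\lambda+1}$ and $j\rest V_{\lambda+1}\in V$.
\item\label{item:ords} For every ordinal $\delta$, $j(\pow(\delta))=\pow(j(\delta))$ and $j\rest\pow(\delta)\in V$.
\item\label{item:choice} Suppose that in $V[G]$, every $\PP$-indexed family of nonempty sets has a choice function. Then $j(V_\delta)=V_{j(\delta)}$ and $j\rest V_\delta\in V$ for every $\delta$.
\end{enumerate}
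\end{tm}

Part \ref{item:choice} is a variant of \cite[Theorem 4.5]{iterates}. It shows that countable choice must fail in the Cohen extension of Theorem \ref{tm:main}.

\begin{proof}
It suffices to consider limit ordinals $\delta\geq\lambda$ with $j(\delta)=\delta$, since there is a proper class of these. Fix one. Take a limit $\Omega>\delta+\om$ such that $V_\Omega$ satisfies a large finite part of $\ZF$, and let $V'=j(V_\Omega)$. Now $j$ fixes $\PP$, $G$ and every $V_\alpha$ with $\alpha<\kappa$. So by elementarity, $V'$ is transitive, $G$ is $(V',\PP)$-generic, $V'[G]$ is a rank initial segment of $V[G]$, and $V'_\kappa=V_\kappa$. Also $j(V_\alpha)=V'_{j(\alpha)}$ for $\alpha<\Omega$. We will place restrictions of $j$ in $V'$, and then transfer them to $V$ with the following claim.

\setcounter{clm}{0}
\begin{clm}\label{clm:same}
Let $X\in V_{\delta+\om}$ with $j\rest X\in V'$. Then $V$ and $V'$ have the same subsets of $X$.
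\end{clm}

\begin{proof}
Let $Y\in V$ be a subset of $X$ or of $\PP\times X$. Then $Y$ is the preimage of $j(Y)\in V'$ under $j\rest X$ or $\id\times(j\rest X)$. So $Y\in V'$.

Conversely, let $Y\sub X$ be in $V'$. Take a name $\dot Y\in V$ for $Y$, and for $x\in X$ let $P_x=\{p\mid p\forces^V\check x\in\dot Y\}$. By the previous paragraph, $\langle P_x\rangle_{x\in X}\in V'$. So
\[ T=\{P_x\mid x\in Y\}\in V'_\kappa=V_\kappa.\]
Since $x\in Y$ iff $P_x$ meets $G$, we have $Y=\{x\in X\mid P_x\in T\}\in V$.
\end{proof}

Given $X\in V_{\delta+\om}$ with $\emptyset\in X$, fix a name $\dot R\in V'$ for $R=j\im X$. In $V[G]$, for $p\in G$, define
\[ D_p=\{x\in X\mid p\forces^{V'}\check y\in\dot R,\text{ where }y=j(x)\}.\]
The sets $D_p$ increase as $p$ gets stronger, and their union is $X$. They have two further properties.
\begin{enumerate}
\item[(a)] If $Y\in V$ and $Y\sub D_p$, then $j\im Y\in V'$. If $Y$ is transitive, then also $j\rest Y\in V'$.
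\item[(b)] Let $F\in V$ be a partial function from $\PP\times\PP\times X$ to $X$. Then for all sufficiently strong $p\in G$, the set $D_p$ is closed under $F$, meaning that $F(q,r,x)\in D_p$ whenever $x\in D_p$ and this value is defined.
\end{enumerate}
For (a), note that $j\im Y=\{y\in j(Y)\mid p\forces^{V'}\check y\in\dot R\}$. If $Y$ is transitive, then $j\rest Y$ is the inverse of the transitive collapse of $j\im Y$. For (b), note that $R$ is closed under $j(F)\in V'$, and take $p$ forcing this.

\begin{clm}\label{clm:witnesses}
There are no $p_0\in G$ and $\langle u_p\mid p\in G,\ p\leq p_0\rangle\in V[G]$ such that each $u_p$ is a nonempty partial function from $D_p$ to $X\cut D_p$.
\end{clm}

\begin{proof}
Otherwise take a name $\dot u\in V$ for the sequence. In $V$, let $F(q,r,x)=y$ iff $x,y\in X$ and $q$ forces that $\dot u_{\check r}$ is a function sending $\check x$ to $\check y$. By (b), there is $p\leq p_0$ in $G$ with $D_p$ closed under $F$. Each value $u_p(x)$ equals $F(q,p,x)$ for some $q\in G$. So $\rg(u_p)\sub D_p$, a contradiction.
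\end{proof}

Suppose that $D_p\neq X$ for all $p\in G$. Then $V[G]$ has no sequence of points $x_p\in X\cut D_p$. For given one, we could take $p_0$ with $\emptyset\in D_{p_0}$ and $u_p=\{(\emptyset,x_p)\}$, contradicting Claim \ref{clm:witnesses}.

Apply this first to $X=\delta+1$, where we can take least elements. Some $D_p$ must equal $X$, so by (a) and Claim \ref{clm:same},
\begin{equation}\label{eq:ordinals}
j\rest(\delta+1)\in V',\text{ and $V,V'$ have the same subsets of $\delta$.}
\end{equation}
Under the hypothesis of part \ref{item:choice}, the same reasoning applies to $X=V_\delta$, giving $j\rest V_\delta\in V'$. By Claim \ref{clm:same} and induction, $V_\beta=V'_\beta$ for all $\beta\leq\delta+1$. So $j\rest V_\delta\in V'_{\delta+1}=V_{\delta+1}$. This proves part \ref{item:choice}.

For the other parts we obtain the functions $u_p$ by reflection. Let $\vec X=\langle X_\beta\rangle_{\beta\leq\theta}$ be either $\langle V_\beta\rangle_{\beta\leq\lambda}$ or $\langle\pow(\beta)\rangle_{\beta\leq\delta}$, and let $X=X_\theta$. Suppose toward a contradiction that $D_p\neq X$ for all $p\in G$. Let $\beta_p$ be least such that $X_{\beta_p}\not\sub D_p$.

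\begin{clm}\label{clm:moved}
There is $p_0\in G$ such that for all $p\leq p_0$ in $G$,
\[ \beta_p<j(\beta_p)\quad\text{and}\quad X_{\beta_p}\sub j(\vec X)_{\beta_p}.\]
\end{clm}

\begin{proof}
Suppose first that $X=V_\lambda$. Let $p_0$ force $V_\kappa\sub\dot R$. Then for $p\leq p_0$ we have $\beta_p=\gamma+1$ with $\kappa\leq\gamma<\lambda$, so $j$ moves $\beta_p$. As $V_\gamma\sub D_p$, (a) gives $j\rest V_\gamma\in V'$. So by Claim \ref{clm:same}, $V_{\gamma+1}\sub V'_{\gamma+1}=j(\vec X)_{\gamma+1}$.

Now suppose that $X=\pow(\delta)$. By (\ref{eq:ordinals}), $j(\vec X)=\vec X$, which gives the inclusion. The set $R$ has these properties:
\begin{enumerate}
\item[(i)] $\emptyset\in R$, and if $y\in R$ and $\xi<\delta$ then $y\cup\{j(\xi)\}\in R$.
\item[(ii)] If $\beta\leq\delta$ is a limit with $j(\beta)=\beta$, and $y\in\pow(\beta)$, and $y\cap j(\xi)\in R$ for all $\xi<\beta$, then $y\in R$.
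\end{enumerate}
For (ii), let $x$ be the preimage of $y$ under $j\rest\beta$. By (\ref{eq:ordinals}), $x\in V$. We have $j(x\cap\xi)=y\cap j(\xi)$ for all $\xi<\beta$, and $j\im\beta$ is cofinal in $\beta$. So $j(x)=y$.

Apart from $R$, the parameters in (i) and (ii) are in $V'$. Let $p_0\in G$ force that $\dot R$ has both properties, and let $p\leq p_0$. By (i), $\beta_p$ is a limit. By (ii), it is not fixed by $j$.
\end{proof}

Let $I=\{p\in G\mid p\leq p_0\}$, and for $p\in I$ let $Z_p=X_{\beta_p}\cut D_p$. Consider the following statement about $\vec X$, $\langle\beta_p\rangle_{p\in I}$ and $\langle Z_p\rangle_{p\in I}$:
\begin{quote}
There is $\langle(\gamma_p,u_p)\rangle_{p\in I}$ such that for each $p\in I$, $\gamma_p<\beta_p$ and $u_p$ is a nonempty partial function from $X_{\gamma_p}$ to $Z_p$.
\end{quote}
The embedding $j$ fixes $I$ and its elements. So it sends the parameters to $j(\vec X)$, $\langle j(\beta_p)\rangle_{p\in I}$ and $\langle j(Z_p)\rangle_{p\in I}$. By Claim \ref{clm:moved}, the statement holds in $V[G]$ of these images, as witnessed by $\langle(\beta_p,j\rest Z_p)\rangle_{p\in I}$. By elementarity it holds of the original parameters. But $X_{\gamma_p}\sub D_p$ by the minimality of $\beta_p$. This contradicts Claim \ref{clm:witnesses}. So in both cases $D_p=X$ for some $p\in G$, and hence $j\im X\in V'$.

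Part \ref{item:I1}: We now have $j\rest V_\lambda\in V'$. By Claim \ref{clm:same} and induction, $V_\beta=V'_\beta$ for all $\beta\leq\lambda+1$. So $j(V_{\lambda+1})=V_{\lambda+1}$ and $j\rest V_\lambda\in V$. Since $j(Y)=\bigcup_{\beta<\lambda}j(Y\cap V_\beta)$ for $Y\in V_{\lambda+1}$, also $j\rest V_{\lambda+1}\in V$.

Part \ref{item:ords}: Here $R=j\im\pow(\delta)$ is in $V'$, and $R\sub\pow(\delta)$. The map $j\rest\pow(\delta)$ is computed from $R$ and $j\rest\delta$, since its inverse sends $y\in R$ to the preimage of $y$ under $j\rest\delta$. So it is in $V'$, and by Claim \ref{clm:same}, $R\in V$. By (\ref{eq:ordinals}), $j\im\delta$ is in $V$, and hence so is $j\rest\delta$. Therefore $j\rest\pow(\delta)\in V$.
\end{proof}

\section{Creating a Reinhardt cardinal}\label{sec:large}

If the forcing need not be small, the predicate in Corollary \ref{cor:create} can be dropped. The argument uses only standard tools, but we start with some dependent choice.

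\begin{tm}\label{tm:large}
Suppose $\ZFR+\kappa_\om(j)$-$\DC$ is consistent. Then there is a model $V\sats\ZF$ with a set-generic extension $V[G]$ such that $(V[G],j)\sats\ZFR$ for some $j$, but there is no $k$ with $(V,k)\sats\ZFR$.
\end{tm}

\begin{proof}
Let $(W,j)\sats\ZFR+\lambda$-$\DC$, where $\lambda=\kappa_\om(j)$. By passing to a rank initial segment, we may assume that $W$ has no inaccessible above $\lambda$. Under $\lambda$-$\DC$, a set which is not wellorderable contains a copy of $\lambda$. No element of $V_\lambda^W$ contains one, since $\lambda$ is a limit of inaccessibles. So $V_\lambda^W\sats\ZFC$.

Let $\RR$ be the Easton support iteration of length $\lambda$ which adds a Cohen subset to each inaccessible, with an inverse limit at $\lambda$. Then $j(\RR)=\RR$. By the master condition construction for rank-into-rank embeddings (see \cite{corazza} and \cite{dimonte_friedman}), there is $q\in\RR$ such that $j\im H\sub H$ whenever $H$ is generic and $q\in H$. That construction uses only $j\rest V_\lambda^W$ and choice within $V_\lambda^W$. Fix such an $H$. By Fact \ref{fact:lift}, $j$ extends to $W[H]$, and $(W[H],j)\sats\ZFR$.

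Let $Y=V_\lambda^{W[H]}$. By $\lambda$-$\DC$ and the closure of the tails of $\RR$, each element of $Y$ lies in $W[H\rest\beta]$ for some $\beta<\lambda$, and $Y\sats\ZFC$. Let $V=W(Y)$. Then $V_\lambda^V=Y$, and by Grigorieff's theorem $W[H]$ is a set-generic extension of $V$.

Each element of $V$ is definable over $(W[H],W)$ from parameters in some $W[H\rest\beta]$ with $\beta<\lambda$. The tails of $\RR$ are weakly homogeneous. So each set of ordinals in $V$ lies in some such $W[H\rest\beta]$. None of these models contains $Y$. Therefore $Y$ is not wellorderable in $V$, for otherwise it would be coded there by a set of ordinals.

Now suppose $(V,k)\sats\ZFR$. Kunen's theorem, applied in $Y$, excludes $\kappa_\om(k)<\lambda$. If $\kappa_\om(k)>\lambda$, then $W$ has an inaccessible above $\lambda$. So $\kappa_\om(k)=\lambda$. Let ${\prec}\in Y$ be a wellorder of $V^V_{\crit(k)}$. Then $k^n(\prec)$ wellorders $V^V_{\kappa_n(k)}$ for each $n$, and the sequence of these wellorders is in $V$. So $Y$ is wellorderable in $V$, a contradiction.
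\end{proof}

\begin{ques}\label{ques:remove}
Can Corollary \ref{cor:create} be proved with $A=\emptyset$?
\end{ques}

In the proof of Theorem \ref{tm:main}, the set $A$ served only to produce a point of $k(S)\cut k\im S$. So it would suffice to arrange that $k(S)\neq k\im S$ for every Reinhardt embedding $k$ of $N$. By Theorem \ref{tm:positive}, the ground model in any example must still contain the elementary embedding $j\rest V_{\lambda+1}:V_{\lambda+1}\to V_{\lambda+1}$.

\end{document}
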